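\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[in]{fullpage}
\newcommand{\tO}{\widetilde O}
\newcommand{\up}{^{\uparrow}}
\begin{document}

\title{Range Queries on Uncertain Data\\ in Optimal Time or Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ uncertain points on the real line, each described by a histogram of constant size. For a query interval $I$, a top-$k$ query asks for the $k$ points most likely to lie in $I$, and a threshold query asks for all points that lie in $I$ with at least a given probability. The known structures use $O(n\log^2 n)$ space and $O(\log^3 n+k)$ query time, where $k$ is the output size. We achieve the optimal query time $O(\log n+k)$, in expectation, with $n\log^{O(1)}n$ space. A second structure uses $O(n\log n/\log\log n)$ space and $O(\log^{2+\epsilon}n+k)$ worst-case query time. We also prove that this space bound is optimal on a pointer machine for any query time $O(\log^{O(1)}n+k)$, which rules out linear space in that model.
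\end{abstract}

\section{Introduction}

Measured data often come as distributions rather than exact values, and a range query on such data has to select the items by how likely they are to fall in the range. We study this problem in one dimension.

The input is a set $P$ of $n$ {\em uncertain points}. The density of each $p\in P$ is a {\em histogram}, i.e., a step function with at most $c$ pieces, for a constant $c$. Its cumulative distribution function (cdf) $F_p$ is therefore piecewise linear. For an interval $I=[x,y]$ we have $\Pr[p\in I]=F_p(y)-F_p(x)$. We want to preprocess $P$ for the following queries.

\begin{description}
\item[Top-$k$ query:] Given $I$ and $k$, report, in any order, $k$ points with the largest values of $\Pr[p\in I]$. The case $k=1$ is the {\em top-1 query}.
\item[Threshold query:] Given $I$ and $\tau\in[0,1]$, report every $p$ with $\Pr[p\in I]\ge\tau$. We denote the output size by $m$.
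\end{description}

\subsection{Previous Work}

Threshold queries go back to Cheng {\em et al.} \cite{CXPSV}. When $\tau$ is fixed in advance, Agarwal {\em et al.} \cite{ACTY} obtained linear space and $O(\log n+m)$ query time. When $\tau$ is part of the query, they obtained $O(n\log^2n)$ space and $O(\log^3n+m)$ time. Li and Wang \cite{LW} proved the corresponding bounds for top-$k$ queries, and better bounds for uniform densities and for unbounded intervals. We know of no later improvement for general histograms and intervals.

Both solutions split a query into $O(\log^2n)$ searches in {\em canonical sets} of planes in 3D. Trees of degree $n^{\Theta(\epsilon)}$ make the number of searches constant, but take $O(n^{1+\epsilon})$ space. The closest recent work is that of Afshani, Nekrich, and Staals \cite{ANS}, who showed that convexity allows a form of fractional cascading \cite{CG} on sets of planes. In a catalog graph of bounded degree they spend $O(\sqrt{\log n})$ time per set, which suggests a search time of about $\log^{5/2}n$ for our problem. No method that visits every canonical set can go below $\log^2 n$. If all planes are horizontal, the underlying geometric problem is 5-sided rectangle stabbing, for which $O(\log n+m)$ time is known on the word RAM \cite{CNRT}.

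\subsection{Our Results}

Table~\ref{tab} summarizes our results. All of them concern general histograms and arbitrary intervals.

\begin{table}[h]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
 & Space & Query time\\
\midrule
Previous \cite{ACTY,LW} & $O(n\log^2n)$ & $O(\log^3n+k)$\\
Theorem~\ref{thm:time} & $n\log^{O(1)}n$ & $O(\log n+k)$ expected\\
Theorem~\ref{thm:space} & $O(n\log n/\log\log n)$ & $O(\log^{2+\epsilon}n+k)$\\
Theorem~\ref{thm:lower} (pointer machine) & $\Omega(n\log n/\log\log n)$ & $O(\log^{O(1)}n+k)$\\
\bottomrule
\end{tabular}
\medskip
\caption{Bounds for top-$k$ queries. For threshold queries, replace $k$ by $m$.}\label{tab}
\end{table}

\begin{itemize}
\item Our main result, Theorem~\ref{thm:time}, attains the optimal query time with nearly linear space. (A top-1 query can have $n$ different answers, so it needs $\Omega(\log n)$ comparisons, even in expectation.) The answer is always correct. The time bound holds for every query, with the expectation taken only over the coins of the query algorithm.
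\item Theorem~\ref{thm:space} improves both the space and the worst-case query time of \cite{ACTY,LW}.
\item Theorem~\ref{thm:lower} shows that this space is optimal on a pointer machine. In particular, the bounds known for a fixed threshold cannot be attained in that model for a variable threshold.
\end{itemize}

We do not attain the two optima with a single structure, and the exponent of the logarithm in the space of Theorem~\ref{thm:time} is large. Our preprocessing takes polynomial expected time, whereas that of \cite{ACTY,LW} is nearly linear.

The idea behind Theorem~\ref{thm:time} is to design a structure for one distribution of queries, using convex hulls of sampled {\em queries}. A geometric argument (Lemma~\ref{lem:main}) implies that, for a typical query, $O(\log n/\log\log n)$ searches in structures of polylogarithmic size settle all canonical sets. Reweighting then removes the dependence on the distribution.

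Section~\ref{sec:pre} sets up the geometry. Section~\ref{sec:time} treats the query time, Section~\ref{sec:space} treats the space, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

We use a real RAM with $O(\log n)$-bit words for indices and bit masks. Logarithms are binary, $n$ is sufficiently large, and $\tO(\cdot)$ hides a factor $\log^{O(1)}n$.

\paragraph{Cells.}
We may clamp $x$ and $y$ to the range spanned by the breakpoints of the cdfs. The breakpoints cut this range into half-open {\em elementary intervals}. Let $b$ be a power of two. We pad implicitly on both sides, with at least two intervals each, so that there are $b^L=n^{O(1)}$ elementary intervals. We build a complete $b$-ary tree on them and identify its nodes with intervals.

A {\em cell} of {\em level} $(i,j)$ is a product $U\times V$ of nodes of depths $i$ and $j$. Its {\em parents} are the cells of levels $(i-1,j)$ and $(i,j-1)$ that contain it. We picture the levels as a grid, with $(i,j)$ in column $i$ and row $j$. {\em Binary cells} are defined in the same way from the complete binary tree, so every cell is a binary cell. Records of cells are kept in static hash tables. Once $x$ and $y$ have been located, in $O(\log n)$ time, the record of any cell containing $(x,y)$ is available in $O(1)$ time.

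\paragraph{Pieces.}
As in \cite{ACTY}, the function $F_p(y)-F_p(x)$ is linear on each of at most $c^2$ half-open rectangles, which we clip so that they avoid the first and last elementary intervals. A {\em piece} is such a rectangle together with its plane. There are $O(n)$ pieces, and their heights lie in $[-1,1]$. A top-$k$ query asks for the $k$ highest pieces over $(x,y)$. A threshold query asks for the pieces on or above the point $(x,y,\tau)$.

We raise the $t$-th piece by $\eta^t$, for a positive infinitesimal $\eta$. This symbolic perturbation breaks ties and does not change the answer for a real threshold. It ensures that at most three planes of pieces pass through any point, since four concurrent planes would force a nontrivial real linear relation among their constant terms.

\paragraph{Surfaces.}
A point {\em violates} a nonvertical plane if it lies strictly below it. It is {\em over} $R$ if its projection lies in $R$. A {\em surface} on a rectangle $R$ is a convex piecewise-linear function on the closure $\overline R$, with its graph triangulated without new vertices.

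For a finite set $Z\subset\mathbb R^3$, let $Z\up$ be the set of points in or vertically above the convex hull of $Z$. If $q\in Z\up$ violates a plane, then so does some point of $Z$. The same holds with ``lies on or below'' in place of ``violates''. We use the following known results.

\begin{description}
\item[(T1)] \cite{HW} For any finitely supported distribution on $\mathbb R^3$, there are $O(n\log n)$ support points that meet every set of measure more than $1/n$ of the form ``over a given rectangle and violating a given plane''.
\item[(T2)] \cite{MSW,Mat} Any multiset of $t$ planes has a subset of size $O(t/\Delta)$, empty if $t\le\Delta$, such that every point violating more than $\Delta$ of the planes violates a plane of the subset.
\item[(T3)] (Shallow cuttings \cite{Mat,CT}, in the convex form stated in \cite{ANS}.) For $t$ planes and $K\le t$, there are $O(t/K)$ planes whose upper envelope is everywhere on or below the $K$-th highest given plane, and every point of this envelope violates $O(K)$ given planes.
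\item[(T4)] \cite{DL,Kir} The face, of any dimension, that contains a query point can be found in $O(\log t)$ time. This takes $t^{O(1)}$ space for an arrangement of $t$ planes, and $O(t)$ space for a planar subdivision of size $t$.
\item[(T5)] \cite{AC} A set of $t$ planes can be stored in $O(t)$ space so that the $k$ highest ones over a query point are found in $O(\log t+k)$ time.
\end{description}

Let $T$ be a surface on $R$ and $v$ a point over $\overline R$. Define $N_T(v)$ to consist of the vertices of all triangles of $T$ whose planes $v$ violates, together with the vertices of one triangle whose projection contains that of $v$.

\begin{lemma}\label{lem:transfer}
Let $Z$ be a finite set of points over $\overline R$, and let $N=\bigcup_{v\in Z}N_T(v)$. If $q\in Z\up$ is on or above $T$, then $q\in N\up$.
\end{lemma}
\begin{proof}
Otherwise some plane $\pi$ is violated by $q$ and by no point of $N$. Some $v\in Z$ violates $\pi$. If $v$ is on or above $T$, then $v\in N_T(v)\up$, a contradiction. So $v$ is below $T$. Let $w$ be the first point at which the segment from $v$ to $q$ meets $T$. Some triangle containing $w$ lies strictly above the part of the segment just before $w$. By linearity $v$ violates its plane, so its vertices are in $N$. Since $w$ violates $\pi$, so does one of these vertices, again a contradiction.\qed
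\end{proof}

This gives a one-sided form of the iterated search of \cite{CG,ANS} that takes constant time per step.

\begin{lemma}\label{lem:cascade}
Suppose that each binary cell $R$ carries a function $p_R$ that is the maximum of $m_R\ge0$ planes, where $\sum_R m_R=n^{O(1)}$. There are surfaces $Q_R$ satisfying
\[
\max\{-2,p_R\}\le Q_R\le\max\bigl\{-2,\ \max_{R'\supseteq R}p_{R'}\bigr\}\quad\text{on }\overline R,
\]
stored in $O(1+\sum_Rm_R)$ space, with the following property. Call a set $Z$ of at most three vertices of $Q_R$ a {\em witness} for $q$ at $R$ if $q\in Z\up$. Given $q=(x,y,z)$ over $R$, we can replace $z$ by $\max\{z,Q_R(x,y)\}$ and find a witness at $R$ in $O(\log n)$ time. The time is $O(1)$ if we have a witness for $q$ at a binary child of $R$.
\end{lemma}
\begin{proof}
We proceed from large cells to small ones. Let $Q_R$ be the upper envelope of the plane $z=-2$ and of $a_R$ further planes, namely those of $p_R$ and those passed down by the binary parents of $R$. If $a_R=0$, then $Q_R$ is left implicit and passes down nothing. Otherwise it has $O(a_R)$ triangles. We apply (T2) to the multiset of their planes and pass the resulting subset to the at most four children. For a large constant $\Delta$, the subset has size at most $a_R/8$. Thus $\sum a_R\le\sum m_R+\frac12\sum a_R$, which bounds the total size.

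A witness can be found from scratch by planar point location. For the faster step, note that a vertex $v$ of a child's surface violates at most $\Delta$ triangle planes of $Q_R$. If $a_R>0$, we store these planes and $N_{Q_R}(v)$. Given a witness $Z$ at the child, every triangle plane violated by $q$ is stored with a vertex of $Z$, so we can update $z$ in $O(1)$ time. By Lemma~\ref{lem:transfer}, the updated point is in $N\up$ for a known set $N$ of $O(1)$ vertices. The lower hull of $N$ provides the witness.\qed
\end{proof}

\section{Optimal Query Time}\label{sec:time}

In this section $b=2^{\lceil\log\log n\rceil}$, and $L=O(\log n/\log b)$ is chosen so that $L+1$ is a power of $16$. We split each side of each piece into maximal tree nodes and store the piece at all resulting cells. Let $S_R$ be the set stored at $R$. Then $\sum_R|S_R|=\tO(n)$, and each piece over $(x,y)$ is stored at exactly one cell containing $(x,y)$.

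A {\em block} is an $\ell\times\ell$ square of levels, where $\ell$ is a power of $16$. Until Section~\ref{sec:queries} we fix a block, number its rows and columns $1,\dots,\ell$, and consider only its cells. We also fix $K\le\log^4n$. A point is {\em shallow} if its height is in $[-2,2)$ and it violates at most $K$ of the pieces stored at its cells.

Let $\nu_0$ be a finitely supported distribution on shallow points. Let $\nu$ be a finitely supported distribution obtained from $\nu_0$ by moving points upwards, possibly at random, to heights less than $2$. Our goal is to answer most queries drawn from $\nu$ in $O(\ell\log b+m)$ time. Section~\ref{sec:hulls} depends only on $\nu_0$; this will matter for top-1 queries.

\subsection{Hulls and Certificates}\label{sec:hulls}

Apply (T1) to $\nu_0$ and call the resulting points {\em net points}. Let $\Pi_0$ consist of the planes of the pieces, the planes $z=\pm2$, and the vertical planes through all sides of cells. For each net point $w$, choose at most four vertices of its face in the arrangement of $\Pi_0$ whose convex hull contains $w$. These vertices violate only planes of $\Pi_0$ that $w$ violates.

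Let $W_R$ consist of the vertices chosen for the net points over $R$, together with the four corners of $R$ at height $2$. Each point of $W_R$ violates at most $K$, and lies on or below at most $K+3$, planes of $\bigcup_{R'\supseteq R}S_{R'}$. Let $T_R$ be the lower hull of $W_R$. We call its triangles the {\em facets} of $R$. A point {\em violates a facet} of $R$ if it is over $R$ and violates the plane of the facet. No net point does so, and hence
\begin{equation}\label{eq:small}
\text{the points violating any one facet have measure at most $1/n$ under $\nu_0$ and under $\nu$.}
\end{equation}

For a point $q$ over $R$, the cell $R$ is {\em hard} if $q$ violates one of its facets, and {\em easy} otherwise. If $R$ is hard, let $f_R(q)$ be the first violated facet in a fixed order. If $R'\subseteq R$, then $T_{R'}\ge T_R$ on $R'$, so hardness passes to the smaller cells of $q$. A cell with no net point has two facets, both at height $2$, and is always hard.

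\begin{lemma}\label{lem:cover}
For any facet $f$ of $R$ and any cell $R'\subseteq R$, there are at most three facets of $R'$ such that every point over $R'$ that violates $f$ violates one of them.
\end{lemma}
\begin{proof}
The points over $R'$ that violate $f$ form a convex set. This set and the closed upper halfspaces of the facets of $R'$ have no common point, whereas the halfspaces alone do. Apply Helly's theorem.\qed
\end{proof}

We fix such facets and call them the {\em cover} of $f$ in $R'$. The cover of $f$ in $R$ is $f$ itself.

Declare a cell {\em active} if it stores a piece, or if it or one of its parents has a net point. Declare all cells containing an active cell active as well. Only active cells are stored. They have $M=\tO(n)$ facets in total. Put $D=(K+1+3M/n)\log^6n=\tO(1)$.

For an active cell $R$, let $H_R$ be the multiset of the planes of $S_R$, of the facets of $R$, and of the facets of its parents. Then $\sum_R|H_R|=\tO(n)$. Sample each member of $H_R$ with probability $1/D$, and let the surface $E_R$ be the upper envelope of the sample and the plane $z=-2$. We can fix the samples so that:
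\begin{description}
\item[(E1)] every point on or above $E_R$ violates $\tO(1)$ planes of $H_R$;
\item[(E2)] the points below some $E_R$ have measure $O(\log^{-6}n)$ under $\nu_0$, and hence under $\nu$.
\end{description}
Indeed, there are only polynomially many sets of violated planes, so (E1) holds with high probability, with the bound $O(D\log n)$. By (\ref{eq:small}), a point drawn from $\nu_0$ violates on average at most $K+3M/n$ members of the sets $H_R$ of its cells. So (E2) holds with probability at least $1/2$ by Markov's inequality.

A triangle $\sigma$ of $E_R$ is a {\em certificate} of $R$. A point $q$ {\em matches} $\sigma$ if it is over $R$ and on or vertically above $\sigma$. Let $\sigma_R(q)$ be the first certificate of $R$ that $q$ matches. The {\em list} of $\sigma$ contains, for each vertex $v$ of $\sigma$:
\begin{itemize}
\item the planes of $H_R$ that $v$ violates, and the planes of $S_R$ through $v$;
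\item for $R^*$ equal to $R$ or a parent of $R$, the planes of $\bigcup_{R'\supseteq R^*}S_{R'}$ that are on or above some point of $N_{T_{R^*}}(v)$.
\end{itemize}
By (E1) and the property of $W_{R^*}$ noted above, the list has size $\tO(1)$.

Suppose that $q$ matches $\sigma$. Then the list contains every facet of $R$ or of its parents that $q$ violates, and every piece of $S_R$ on or above $q$. If $R^*$ is easy, then by Lemma~\ref{lem:transfer} the list also contains, for every $R'\supseteq R^*$, all pieces of $S_{R'}$ on or above $q$. We say that $\sigma$ {\em settles} $R$ and these cells $R'$. Our task is to find enough matching certificates without visiting the levels one by one.

\subsection{The Main Lemma}

We will mark a small set of points as {\em bad}; the other support points of $\nu$ are {\em good}. First mark the points below some $E_R$, and the points that violate more than $D$ facets of active cells. By (E2) and (\ref{eq:small}), they have measure $O(\log^{-6}n)$. For a facet $f$ of an active cell, let $X_f$ be the set of the remaining support points that violate $f$. Later markings do not change the sets $X_f$.

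Let $\delta=1/(n\log^\gamma n)$, for a constant $\gamma$ fixed below. A cell $R$ contained in the cell of $f$ is {\em heavy} for $f$ if the points of $X_f$ over $R$ have measure at least $\delta$. By (\ref{eq:small}), a facet has $\tO(1)$ heavy cells.

The next lemma says that, outside a small set, a cell $R$ is almost determined by a violated facet of a given larger hard cell, or by one of the intermediate cell that is only wider than $R$, or by one of the intermediate cell that is only taller.

\begin{lemma}\label{lem:main}
We can mark further points, of measure $\delta\cdot\tO(n)$ with the hidden factor independent of $\gamma$, and define the following objects.
\begin{itemize}
\item For each active cell $R$, a set $\Phi_R$ of points over $R$ with $\nu(\Phi_R)=\tO(1/n)$. A point of $\Phi_R$ over an active cell $R'\subseteq R$ belongs to $\Phi_{R'}$.
\item For all $i_0\le i$ and $j_0\le j$, a set of $O(1+(i-i_0)\log b)$ {\em special} $x$-intervals for each facet of level $(i_0,j)$, and a set of $O(1+(j-j_0)\log b)$ special $y$-intervals for each facet of level $(i,j_0)$.
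\end{itemize}
They have the following property. Let $q$ be unmarked, with cells $R^+=U^+\times V^+$ and $R=U\times V$ at levels $(i_0,j_0)$ and $(i,j)$. If $R^+$ is hard, $R$ is active, and $q\notin\Phi_R$, then at least one of the following holds:
\begin{enumerate}
\item[(a)] $R$ is heavy for $f_{R^+}(q)$;
\item[(b)] $U$ is special for every facet of $U^+\times V$ that $q$ violates;
\item[(c)] $V$ is special for every facet of $U\times V^+$ that $q$ violates.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the two levels. Consider the points $q$ that survived the first marking and for which $R^+$ is hard and $R$ is active.

\smallskip\noindent{\em Types.}
Write $C(q)=f_{R^+}(q)$. Divide the points $d\in X_{C(q)}$ into five classes. One class consists of the points over $R$. For any other $d$, the last point of the segment $qd$ that is over $\overline R$ lies over a side of $R$. We call it the {\em exit point} and classify $d$ by that side, breaking ties arbitrarily. If $\nu(X_{C(q)})<5\delta$, we mark $q$. Otherwise some class has measure at least $\delta$, and we choose one such class as the {\em type} of $q$. The first type gives (a).

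Let $Y$ be the set of points of type ``top''. We establish (b) for them. The type ``bottom'' is symmetric, and the types ``left'' and ``right'' give (c) by exchanging $x$ and $y$.

\smallskip\noindent{\em Trimming.}
To {\em trim} a set $Z$, do the following. If $\nu(Z)<\delta$, mark all of $Z$. Otherwise, let $U_1$ be the leftmost $x$-interval of depth $i$ such that the points of $Z$ in it or to its left have measure at least $\delta$. Define $U_2$ symmetrically from the right. Call $U_1$ and $U_2$ the {\em ends} of $Z$, and call the depth-$i$ intervals right of $U_1$ and left of $U_2$ {\em inner}. Mark the points of $Z$ that are left of $U_1$ or right of $U_2$. Their measure is less than $2\delta$.

For each facet $A$ of an active cell of level $(i_0,j)$, trim $X_A$. Group its inner intervals into $O((i-i_0)\log b)$ maximal nodes $J$ of the binary tree. For each such $J$, trim the set $Y_{A,J}$ of points of $Y\cap X_A$ whose $x$-coordinate is in $J$. All ends so obtained are special for $A$. The number of special intervals and the marked measure are as claimed.

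An unmarked point $q\in Y$ that fails (b) is {\em trapped} at $R$: for some $A$ and $J$, it belongs to $Y_{A,J}$ and $U$ is inner for $Y_{A,J}$. Fix such a pair $A(q),J(q)$. Let $\Phi_R$ consist of the points over $R$ that are trapped at some cell containing $R$, for any pair of levels and any type. There are $\tO(1)$ choices of that cell, the levels, the type, and the node $J\supseteq U$. So it suffices to fix them and to show that the corresponding set $Z$ of trapped points has measure $\tO(1/n)$.

\smallskip\noindent{\em Three teams.}
We draw a random {\em team} of seven points, each in proportion to $\nu$ from the set indicated:
\begin{itemize}
\item $q$ from $Z$; write $A=A(q)$;
\item $l$ and $r$ from the parts of $X_A$ to the left and to the right of $J$;
\item $a$ and $a'$ from the parts of $Y_{A,J}$ to the left and to the right of $U$;
\item $d$ and $d'$ from the ``top'' classes of $a$ and of $a'$.
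\end{itemize}
The last six sets have measure at least $\delta$. The {\em facets of the team} are $A$, $C(q)$, $C(a)$, and $C(a')$.

Suppose a random point $p$ satisfies $\Pr[p=w]\le\kappa\nu(w)$ for all $w$, and $p'$ is then drawn from a subset of measure at least $\delta$ of some $X_g$ that contains $p$. By (\ref{eq:small}),
\[
\Pr[p'=w]\le\sum_{g:\,w\in X_g}\Pr[p\in X_g]\,\frac{\nu(w)}\delta\le\frac{D}{n\delta}\,\kappa\,\nu(w).
\]
Hence each member of a team lies in any fixed $X_g$ with probability at most $(D/(n\delta))^2/(n\nu(Z))$. Draw three independent teams. There are $6\cdot7\cdot4=168$ pairs consisting of a member of one team and a facet of another. So if $\nu(Z)>168(D/(n\delta))^2/n$, there are three teams such that
\begin{equation}\label{eq:teams}
\text{no member of a team violates a facet of another team.}
\end{equation}
We finish the proof by showing that this is impossible.

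\smallskip\noindent{\em The contradiction.}
All members are over $R^+$, and the members $l,a,q,a',r$ are over $U^+\times V$. Let $\Gamma_s$ be the convex hull of the projections of these five members of team $s$. By (\ref{eq:teams}), the plane of $A_s$ is strictly higher than that of $A_t$ on $\Gamma_s$, for $t\ne s$. So $\Gamma_1,\Gamma_2,\Gamma_3$ are pairwise disjoint. Each of them crosses the strip $\overline J\times\mathbb R$. Number the teams so that, in this strip, $\Gamma_1,\Gamma_2,\Gamma_3$ appear in order of increasing $y$.

Let $u$ and $u'$ be the exit points of the segments $a_1d_1$ and $a_1'd_1'$. Their projections are on the top side of $\overline{J\times V}$, and $x(u)\le x(q_3)\le x(u')$. The projection of $a_1u$ stays in the strip, so it crosses the projection of $l_2r_2$.

Compare heights over this crossing. The segment $a_1u$ is strictly below the plane of $C(a_1)$. By (\ref{eq:teams}), that plane is on or below $l_2r_2$. In turn, $l_2r_2$ is strictly below the plane of $A_2$. Thus $a_1u$ has a point strictly below the plane of $A_2$. Its endpoint $a_1$ does not violate this plane, so $u$ does. The same argument applies to $u'$.

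The projection of $q_3$ lies between those of the segments $l_2r_2$ and $uu'$, on a line parallel to the $y$-axis. Hence some point $w$ of the convex hull of $l_2,r_2,u,u'$ has the same projection as $q_3$. The point $w$ violates the plane of $A_2$ and $q_3$ does not, so $w$ is strictly below $q_3$. On the other hand, $w$ is a convex combination of members of teams 1 and 2. So $w$ does not violate the plane of $C(q_3)$, while $q_3$ does. Hence $w$ is strictly above $q_3$, a contradiction.\qed
\end{proof}

Let $Z$ be $\Phi_R$, or $X_f$ for a facet $f$ of $R$. A certificate $\sigma$ of $R$ is {\em popular} for $Z$ if $\nu\{q\in Z:\sigma_R(q)=\sigma\}\ge\delta$. Each $Z$ has $\tO(1)$ popular certificates. We mark every $q\in Z$ for which $\sigma_R(q)$ is not popular for $Z$. By (E1), only $\tO(n)$ pairs $(Z,\sigma)$ occur, so this marks measure $\delta\cdot\tO(n)$, again with a factor independent of $\gamma$. We now fix $\gamma$ so large that the bad points have total measure $O(\log^{-6}n)$.

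\subsection{Searching a Block}

\subsubsection{Local Structures}
Lemma~\ref{lem:main} suggests two ways to move from a facet $f$ to a facet of a smaller active cell. A {\em jump} goes to a member of the cover of $f$ in a heavy cell. A {\em $\Delta$-hop} replaces one side of the cell of $f$ by an interval that is special for $f$, for a pair of levels with $(i-i_0)+(j-j_0)\le\Delta$, and goes to a member of the cover of $f$ in the new cell. From each facet there are $\tO(1)$ jumps and $O(\Delta^3\log b)$ $\Delta$-hops.

Let $\lambda=O(\log\log n)$ be the least power of two that is at least $\log(4L+4)$. Let $\mathrm{Reach}(f)$ be the set of facets reached from $f$ by at most one jump, then at most $c_0\log\lambda$ $\lambda$-hops, and then at most three $2\ell$-hops, where $c_0$ is a large constant. Since $(\lambda^3\log b)^{O(\log\lambda)}=2^{O((\log\log\log n)^2)}$, we have $|\mathrm{Reach}(f)|=\tO(1)$.

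Let $\mathcal U(f)$ be the set of tree nodes that are contained in the $x$-side of the cell of $f$ and contain the $x$-side of the cell of some facet in $\mathrm{Reach}(f)$. Define $\mathcal V(f)$ in the same way for $y$. If $q$ violates $f$, the levels of its cells $U\times V$ with $U\in\mathcal U(f)$ and $V\in\mathcal V(f)$ form a rectangle in the grid of levels. We call it the {\em window} of $f$.

We build two kinds of {\em local structures}, each on $\tO(1)$ certificates.
\begin{itemize}
\item The structure of a facet $f$ has the popular certificates of $X_g$, for all $g$ in the covers of $f$ in the active cells of $\mathcal U(f)\times\mathcal V(f)$. By Lemma~\ref{lem:cover}, a good point that violates $f$ matches one of these certificates at every active level of the window.
\item The structure of an active cell $R$ has the popular certificates of $\Phi_{R'}$ for all $R'\supseteq R$. A good point over $R$ matches one of them at every such $R'$ with $q\in\Phi_{R'}$.
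\end{itemize}
A local structure applies (T4) to the planes in the lists of its certificates, the planes that define matching, and the vertical planes bounding the cells involved. Each face of this arrangement stores what it determines: the window, the matched certificates, the violated facets of their cells and of the parents of these cells, the settled levels, and the output at each settled level. A local structure has size $\tO(1)$ and is searched in $O(\log b)$ time.

\subsubsection{Portals}
We use a family of intervals of the kind introduced for semigroup range sums by Yao \cite{Yao} and by Alon and Schieber \cite{AS}. Let $h\le2\ell$. An integer interval $[s,t]\subseteq[0,h]$ is a {\em portal} if one of the following holds:
\begin{itemize}
\item $s=t$;
\item it is dyadic, i.e., of the form $[a2^e,(a+1)2^e]$;
\item $s$ and $t$ are multiples of $\lambda$, and one of them is divisible by a power of two that is at least $t-s$.
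\end{itemize}
To {\em merge} $[s,r]$ and $[r,t]$ is to form $[s,t]$.

\begin{lemma}\label{lem:portal}
There are $O(\ell)$ portals. Every portal of length at least two is a merge of two shorter portals. Every integer interval in $[0,h]$ is obtained from portals by a binary tree of merges in which each path from a leaf to the root has $O(\log\lambda)$ merges of length at most $\lambda$, followed by at most three other merges.
\end{lemma}
\begin{proof}
The first two kinds number $O(\ell)$. Each of the $O(\lambda)$ relevant powers of two contributes $O(h/\lambda)$ portals of the third kind.

A dyadic portal splits into its halves. For a nondyadic portal of the third kind, let $2^e$ be the largest power of two dividing $t-s$, and cut off an interval of length $2^e$ at the end opposite the divisible endpoint. This interval is dyadic, and the remainder is of the third kind.

An interval of length less than $\lambda$ is a concatenation of $O(\log\lambda)$ dyadic intervals. For a longer interval $[s,t]$, let $s'$ and $t'$ be its first and last multiples of $\lambda$, and let $r\in[s',t']$ be divisible by the highest power of two (take $r=0$ if $s'=0$). Then $[s',r]$ and $[r,t']$ are portals, while $[s,s']$ and $[t',t]$ have length less than $\lambda$.\qed
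\end{proof}

\subsubsection{The Search}
We can now search the whole block with $O(\ell)$ local structures.

\begin{lemma}\label{lem:block}
There is a structure of size $\tO(n)$ with the following property. Suppose we are given a point $q$ with height in $[-2,2)$ and, if its cell at level $(\ell,\ell)$ is active, a facet of that cell violated by $q$. The search either gives up within $O(\ell\log b)$ time, or reports the $m$ pieces of the block that are on or above $q$, in $O(1)$ time each after $O(\ell\log b)$ time. It does not give up if $q$ is good.
\end{lemma}
\begin{proof}
We describe the search for a good point, and identify each level with the cell of $q$ at that level. On an arbitrary point the search takes the same steps. It skips the portals that it cannot reach, and it gives up if Step~1 lacks a certificate or if some level is uncovered in Step~4. Every output comes from a matched certificate, so a completed search is always correct.

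\smallskip\noindent{\em Step 1: the boundary of the hard levels.}
Start at $(\ell,\ell)$ and decrease $j$ as long as the level remains hard. Call the level reached $(i_0,j_0)$. From there, repeatedly move to $(i-1,j)$ if it is a hard level of the block, and otherwise move to $(i,j+1)$. Stop when neither move is possible. This gives hard levels $(i_s,j_s)$ for $0\le s\le h$, where $h\le2\ell$.

Each move takes $O(\log b)$ time. At an active cell $R$ we know a violated facet. Its local structure gives a matched certificate of $R$, and hence $f_R(q)$ and the violated facets of both parents. To move to an active child we test a stored cover. The parents of an inactive cell have no net points, so $q$ violates all their facets.

The walk leaves each row $j\ge j_0$ at its hard level with the least $i$. Hence the certificates found at cells with an easy parent settle all easy levels, in $O(\ell)$ rectangles of the grid.

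Associate the interval $[s,t]\subseteq[0,h]$ with the level $(i_s,j_t)$. These levels are hard. Conversely, every hard level $(i,j)$ arises in this way, because $j\ge j_0$ and the walk visits column $i$ no later than it leaves row $j$. A subinterval corresponds to a cell at least as large. Call a level {\em regular} if its cell $R$ is hard and active and $q\notin\Phi_R$. All subintervals of a regular interval are regular.

Let $[s,t]$ be regular and $s\le r\le t$. Apply Lemma~\ref{lem:main} with $R^+=[r,r]$ and $R=[s,t]$. The two intermediate cells are $[r,t]$ and $[s,r]$. Together with Lemma~\ref{lem:cover}, we obtain:
\begin{quote}
$(*)$ A violated facet of $[s,t]$ can be reached by a jump from $f_{[r,r]}(q)$, or by a $(t-s)$-hop from every violated facet of $[r,t]$, or by a $(t-s)$-hop from every violated facet of $[s,r]$.
\end{quote}

\noindent{\em Step 2: the regular levels.}
Process the portals in order of increasing length. For each regular portal $[s,t]$ we find $f_{[s,t]}(q)$ and search its local structure. Portals of length at most one are levels of the walk. A longer portal is a merge of portals $[s,r]$ and $[r,t]$. By $(*)$, it lies in the window already found for $[s,r]$, $[r,t]$, or $[r,r]$, and we read $f_{[s,t]}(q)$ from the corresponding face.

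These $O(\ell)$ windows cover all regular levels. To see this, take a regular interval and apply $(*)$ inductively along its merge tree from Lemma~\ref{lem:portal}. A jump starts a new chain at a portal $[r,r]$, and a hop extends the chain of one of the two children. Therefore some violated facet of the interval belongs to $\mathrm{Reach}(f_{[s,t]}(q))$ for a regular portal $[s,t]$, and the interval lies in the window of that facet.

\smallskip\noindent{\em Step 3: the remaining levels.}
In each row the active levels form a prefix, whose last cell we find by binary search. The levels with $q\in\Phi_R$ form a suffix of this prefix, and the local structure of the last cell settles all of them. We take the longest settled suffix as one rectangle. The inactive levels of the row form another rectangle, with empty output.

\smallskip\noindent{\em Step 4: reporting without duplicates.}
We now have $O(\ell)$ rectangles of levels. For each of them, a face of a local structure knows the outputs of all its active levels. Build a binary tree on the rows and split each rectangle among $O(\log\ell)$ nodes. Traverse the tree from the root, passing down a bit mask of the columns already handled. A mask has $\ell=O(\log n/\log\log n)$ bits.

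For each node of this tree, a face stores the output of each column within the rows of the node, and a mask of the columns whose output is nonempty. For each rectangle assigned to the current node, we report its nonempty columns that are not yet handled, and then add all its columns to the mask. Set bits are enumerated with a table of size $2^\ell$. Thus no piece is reported twice. A preliminary traversal without output checks that the mask is full at every leaf. Apart from the output, this step takes $O(\ell\log\ell+1)=O(\ell\log b)$ time.\qed
\end{proof}

\subsection{Answering the Queries}\label{sec:queries}

We first explain how to remove the distribution. Obtain $\Pi_{t+1}$ from $\Pi_t$ by adding all planes spanned by three vertices of the arrangement of $\Pi_t$ and all vertical planes spanned by two such vertices. Whatever the distribution, all facets and certificates lie on planes of $\Pi_1$, and the local structures use only planes of $\Pi_2$. So whether the search gives up from a given starting facet depends only on the face of the arrangement of $\Pi_2$ that contains $q$.

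Call two points {\em equivalent} if they lie in the same face of this arrangement. Call two pairs $(x,y)$ equivalent if they have the same position relative to the vertical planes of $\Pi_2$ and induce the same weak order on the other planes. In both cases there are $n^{O(1)}$ classes, and it suffices to handle a set $X$ of representatives. We use iterative reweighting, as in \cite{Wel}.

\begin{lemma}\label{lem:boost}
Suppose that for each distribution on $X$ we can build a structure that fails on a set of measure at most $1/10$. Then we can build $O(\log|X|)$ structures such that each element of $X$ fails in at most a quarter of them.
\end{lemma}
\begin{proof}
Start with unit weights. In each of $t=10\lceil\log|X|\rceil$ rounds, build a structure for the normalized weights and double the weights of the failing elements. The final total weight is at most $1.1^t|X|$. So an element fails at most $\log|X|+t\log1.1<t/4$ times.\qed
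\end{proof}

\subsubsection{Threshold Queries}
Take the block of all levels, $K=\lfloor\log^4n\rfloor$, and $\nu=\nu_0$. Let $q=(x,y,\tau)$ and let $R$ be its smallest cell. If $R$ is active, we locate $(x,y)$ in $E_R$, and give up if $q$ is below $E_R$. Otherwise we have a matched certificate, and we search the arrangement of its list. If $R$ is easy, this settles all levels. If $R$ is hard, it gives a violated facet. Whenever $R$ is hard or inactive, we apply Lemma~\ref{lem:block}. Recall that $L\log b=O(\log n)$.

Apply Lemma~\ref{lem:boost} to the representatives of the shallow points. A {\em threshold trial} runs one of the resulting structures, chosen at random. It gives up in $O(\log n)$ time or answers in $O(\log n+m)$ time. If $m\le K$, it answers with probability at least $3/4$.

A query makes up to $\lceil\log n\rceil$ independent trials. If all of them give up, it uses the structure of \cite{ACTY}. For $m\le K$ the expected time is $O(\log n+m)$. For $m>K$ the time is $O(\log^3n+m)=O(m)$.

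\subsubsection{Top-1 Queries}
Here we compute only the height $z^*$ of the highest piece over $(x,y)$; the piece itself is found by the top-$k$ algorithm below. We use Chan's randomized optimization technique \cite{Chan}, with Lemma~\ref{lem:cascade} to avoid a new point location for each subproblem.

Divide the grid of levels into $16\times16$ blocks, and continue recursively down to single levels. For each of these $O(L^2)$ blocks $B$, let $z_B(x,y)$ be the height of its highest piece over $(x,y)$, or $-2$ if there is none. Given a distribution on the representative pairs $(x,y)$, we build the structure in three stages.
\begin{enumerate}
\item For each $B$, carry out Section~\ref{sec:hulls} with $K=0$, taking for $\nu_0$ the distribution of $(x,y,z_B)$. This gives multisets $H_R^B$ and surfaces $E_R^B$.
\item Apply Lemma~\ref{lem:cascade}, with $p_R$ the maximum of $E^B_R$ over the blocks $B$ in which $R$ is an active cell of the deepest level. By (E1), a vertex of $Q_R$ violates $\tO(1)$ planes of each such $H_R^B$. With the vertex we store the arrangement of these planes and the upper envelope of the pieces among them, both preprocessed by (T4).
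\item The {\em candidates} of $(x,y)$ are $-2$, the values $z_B$ of the single levels, and the values $Q_R(x,y)$ of the binary cells containing $(x,y)$. There are $O(\log^2n)$ of them. For each $B$, define $\nu$ by choosing a candidate $v$ uniformly and raising $(x,y,z_B)$ to height $v$ if $z_B\le v<2$. Build the structure of Lemma~\ref{lem:block} for $\nu$.
\end{enumerate}
The total size is $\tO(n)$. Call $(x,y)$ {\em lucky} if, for every $B$, the point $(x,y,z_B)$ and all its raised versions are good. By the union bound, the unlucky pairs have measure $O(\log^{-2}n)$. For a lucky pair we have $E_R^B(x,y)\le z_B\le z^*$ for all $B$ and all active $R\ni(x,y)$. Hence every candidate is at most $z^*$.

The algorithm maintains a point $q=(x,y,z)$ whose height is a candidate and never decreases. It gives up if $z\ge2$. It starts from $z=-2$ and obtains a witness at the smallest cell by Lemma~\ref{lem:cascade}. Given a witness at the deepest level of a block $B$, the following procedure raises $z$ to at least $z_B$.

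If $B$ is a single level, each of its pieces that $q$ violates is stored with a witness vertex, so we update $z$ in $O(\log b)$ time. Otherwise we consider the $256$ sub-blocks $B'$ in random order. For each, we move a copy of the witness to the deepest cell $R$ of $B'$, in $O(\ell\log b)$ binary steps. (A witness remains valid when $z$ grows.) We then test whether $z\ge z_{B'}$, and recurse on $B'$ unless the test succeeds.

The test is as follows. If $R$ is active in $B'$, the arrangements stored with the witness give a violated facet or show that $R$ is easy. If $R$ is easy, then $q\in W_R\up$, so $q$ violates no piece of $B'$ and the test succeeds. In the other cases we run Lemma~\ref{lem:block}, and the test succeeds if the search completes and finds no piece strictly above $q$. At most three pieces pass through $q$, so we can stop at the fourth output.

For a lucky pair, the test succeeds exactly when $z\ge z_{B'}$. We therefore recurse on the $t$-th sub-block only if its value exceeds those of all earlier ones, which has probability at most $1/t$. Since $\sum_{t\le256}1/t<7$, the expected time satisfies $T(\ell)\le7\,T(\ell/16)+O(\ell\log b)$. Hence $T(L+1)=O(\log n)$, and the final height is $z^*$.

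By Lemma~\ref{lem:boost} and Markov's inequality, we obtain a structure of size $\tO(n)$ with a {\em top-1 trial}. For every $(x,y)$, it stops within $O(\log n)$ time and returns $z^*$ with probability at least $1/2$.

\subsubsection{Top-$k$ Queries}
If $k>\log^3n$, the structure of \cite{LW} already takes $O(k)$ time. Otherwise we estimate a threshold from a random sample, in the spirit of Rahul and Tao \cite{RT}.

Let $k'$ be the least power of two that is at least $k+\log n$. Sample each point of $P$ with probability $1/(2k')$. For a fixed query, the rank in $P$ of the best sampled point is at least $k'$ with probability at least $1/2$, and exceeds $4k'$ with probability at most $e^{-2}$. So it lies in $[k',4k']$ with probability more than $1/3$. The queries induce only $n^{O(1)}$ rankings of $P$. By a Chernoff bound, we can fix $O(\log n)$ samples such that, for every query, the rank is in this range for at least a quarter of them. We do this for each of the $O(\log\log n)$ values of $k'$, and build the top-1 structure on every sample.

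A query chooses a sample at random and runs a top-1 trial on it, obtaining a height $z$. It then runs a threshold trial on $P$ at $(x,y,z)$, stopping if more than $4k'$ pieces are reported. If the trial completes with at least $k$ pieces, then the $k$ highest of them are a correct answer, and we select them in linear time. Otherwise we repeat. An attempt takes $O(\log n+k)$ time and succeeds with probability at least $\frac14\cdot\frac12\cdot\frac34$.

All sets and distributions in the construction have polynomial size, and the required properties of the random choices can be checked in polynomial time. We have proved our main result.

\begin{theorem}\label{thm:time}
For $n$ uncertain points with histogram distributions, a structure of size $n\log^{O(1)}n$ can be built in polynomial expected time that answers every top-$k$ query in $O(\log n+k)$ expected time and every threshold query in $O(\log n+m)$ expected time.
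\end{theorem}

\section{Optimal Space}\label{sec:space}

We first give the data structure and then the matching lower bound.

\subsection{The Data Structure}

Fix $0<\epsilon\le1/6$ and an integer $K$ with $\log^3n\le K\le n$. We first handle top-$k$ queries with $k\le K$. As in Chazelle's range reporting structure \cite{Cha86}, we use trees of large degree. Now $b=\Theta(K^{\epsilon/7})$ and $L=O(\log n/\log K)$.

A {\em slab} is a union of consecutive children of a node, and a {\em box} is a product of two slabs. A point lies in $O(b^4L^2)$ boxes. For a node $\alpha$, let $\rho(\alpha)$ be the union of its right siblings.

Consider a side of a piece, the two leaves adjacent to this side, and their lowest common ancestor $w$. The side is the disjoint union of one {\em middle} slab of children of $w$, of {\em left} slabs, and of symmetrically defined {\em right} slabs. The left slabs are the sets $\rho(\alpha)$ for the nodes $\alpha$ that contain the left leaf and lie at least two levels below $w$. Thus a piece splits into $O(L^2)$ boxes. We show that $O(L)$ copies per piece suffice on average.

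\begin{lemma}\label{lem:prune}
We can store sets of pieces, of total size $O(nL)$, so that for any $(x,y)$ we find, in $O(\log n+b^6L^2\log K)$ time, $O(b^6L^2)$ disjoint sets of pieces over $(x,y)$ whose union contains the $K$ highest ones. Each set has size at most $K^3$ or is the unique set attached to a box.
\end{lemma}
\begin{proof}
A piece has $O(L)$ boxes that involve a middle slab, and we store it in the sets of these boxes. By symmetry, it remains to treat the boxes $\rho(\alpha)\times\rho(\beta)$ formed by two left slabs. We then say that the piece {\em belongs} to $(\alpha,\beta)$. Call $(\alpha,\beta)$ {\em sparse} if at most $K^3$ pieces have their pair of left leaves in $\alpha\times\beta$, and {\em dense} otherwise.

\smallskip\noindent{\em Sparse pairs.}
Fix $\alpha$ and a maximal $\beta^*$ such that $(\alpha,\beta^*)$ is sparse. The boxes $\rho(\alpha)\times\rho(\beta)$ of one piece with $\beta\subseteq\beta^*$ unite into a rectangle. These at most $K^3$ rectangles form a separate instance. On its own coordinates the $b$-ary tree has constant depth, so storing each rectangle at all its boxes takes linear space. A piece enters at most one instance for each of its $O(L)$ nodes $\alpha$.

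An instance is relevant to $(x,y)$ only if $\alpha$ is a sibling of a node containing $x$, and $\beta^*$ is a node containing $y$ or a sibling of one. There are $O(b^2L^2)$ such instances. Each gives $O(b^4)$ sets after a search of $O(\log K)$ time.

\smallskip\noindent{\em Dense pairs.}
The {\em class} of a piece is the pair of depths of its two nodes $w$. There are $O(L^2)$ classes. Let the {\em rivals} of $g$ at $(\alpha,\beta)$ be the pieces of its class that belong to $(\alpha,\beta)$. A rival remains a rival at every pair $\alpha'\supseteq\alpha$, $\beta'\supseteq\beta$ to which $g$ belongs. We {\em keep} $g$ at a dense pair, and store it in the set of the box, only if fewer than $K$ rivals are strictly higher than $g$ at some point of the box. A discarded copy is nowhere among the $K$ highest pieces.

To count the kept copies, list the nodes of $g$ as $\alpha_1\subset\alpha_2\subset\cdots$ and $\beta_1\subset\beta_2\subset\cdots$. The corresponding slabs appear in increasing order on their axes. Call a kept position $(s,t)$ {\em surrounded} if $g$ is also kept at positions $(s',t)$, $(s,t')$, and $(s'',t'')$ with $s',s''>s$ and $t',t''>t$. Any other kept position is the last one in its row, its column, or its diagonal. So $g$ has only $O(L)$ of those.

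Suppose that $(s,t)$ is surrounded, and let $\xi$ be the upper right corner of its box. The four points that caused $g$ to be kept lie in the four closed quadrants at $\xi$, so $\xi$ is in their convex hull. A rival at $(\alpha_s,\beta_t)$ that is strictly higher than $g$ at $\xi$ is therefore strictly higher at one of the four points. There are fewer than $4K$ such rivals. Hence only $O(K)$ pieces of each class are surrounded at any pair. There are $O(nL^2/K^3)$ dense pairs, so the surrounded copies number $O(nL^4/K^2)=O(n)$.\qed
\end{proof}

\begin{lemma}\label{lem:smallk}
There is a structure of size $O(n\log n/\log K)$ that answers top-$k$ queries with $k\le K$ in $O(K^\epsilon\log^2n+k)$ time.
\end{lemma}
\begin{proof}
For each set $S$ of Lemma~\ref{lem:prune} with $|S|>K^3$, take the envelope from (T3), restricted to the box of $S$ and triangulated. With each vertex, store the list of the $O(K)$ planes of $S$ on or above it. These lists have total size $O(|S|)$. The box consists of at most $b^2$ cells of one level, and we assign the envelope to each of them.

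Apply Lemma~\ref{lem:cascade}, with $p_R$ the maximum of the $O(b^4)$ envelopes assigned to $R$. Each vertex of $Q_R$ points to the triangle below it in each of these envelopes. This takes $O(b^6nL/K)=O(nL)$ space. Build (T5) on every list and on every set of size at most $K^3$.

For each column of levels, a query starts with $z=-2$, obtains a witness at the smallest cell, and moves it through the column in $O(\log n)$ binary steps. By (T3) and Lemma~\ref{lem:cascade}, $z$ never exceeds the height of the $K$-th highest piece over $(x,y)$. So a piece of $S$ that is among the $K$ highest is on or above a witness vertex at the level of $S$. It therefore occurs in one of at most nine lists, which we reach through the pointers.

We now have $t=O(b^6L^2)$ lists and sets, each of size $K^{O(1)}$, and each piece occurs in at most nine of them. We extract the $9k$ highest entries (all entries, if there are fewer) by the doubling procedure of Li and Wang \cite[Section 4.2]{LW}. Given $t$ sets, each able to return its $s$ largest elements in $O(\Lambda+s)$ time with $\Lambda=\Omega(\log t)$, that procedure finds the $s$ largest elements of the union in $O(t\Lambda+s)$ time. Here $\Lambda=\log K$. We remove the duplicates and select the answer. The total time is $O(L\log n+b^6L^2\log K+k)$.\qed
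\end{proof}

Let $K_0=\lceil\log^3n\rceil$ and $K_{r+1}=\min\{n,K_r^2\}$. We build the structure of Lemma~\ref{lem:smallk} for each $K_r$, until $K_r=n$. The size bounds decrease geometrically and sum to $O(n\log n/\log\log n)$.

For $k\le K_0$, a query takes $O(\log^{2+3\epsilon}n+k)$ time. For $K_{r-1}<k\le K_r$, we have $K_r^\epsilon\log^2n\le k^{1/3}k^{2/3}=k$. A threshold query asks top-$k$ queries, starting with $k=\lceil\log^{2+3\epsilon}n\rceil$ and doubling $k$ until a probability below $\tau$ appears or $P$ is exhausted. Rescaling $\epsilon$ gives the following result.

\begin{theorem}\label{thm:space}
For any fixed $\epsilon>0$, a structure of size $O(n\log n/\log\log n)$ can be built in polynomial expected time that answers every top-$k$ query in $O(\log^{2+\epsilon}n+k)$ time and every threshold query in $O(\log^{2+\epsilon}n+m)$ time.
\end{theorem}

Replacing the hash tables and index computations by search trees gives a pointer-machine structure of the same size. The term $K_r^\epsilon\log^2 n$ grows by a polylogarithmic factor, so the query time is $O(\log^{O(1)}n+k)$.

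\subsection{The Lower Bound}

We use the following result of Chazelle \cite{Cha90} (see also \cite{CR}). Suppose that a pointer-machine structure reports any output of size $m$ in $O(t+m)$ time, where $t$ is sufficiently large. If there are $N$ queries whose outputs have size at least $t$ and pairwise share at most one element, then the structure has size $\Omega(Nt)$. We realize by histograms a set system of the kind used for orthogonal range reporting in \cite{Cha90}.

Fix a constant $a\ge1$. Let $d=\lfloor\log n/\log\lceil\log^an\rceil\rfloor$ and $t=\lfloor n^{1/d}\rfloor$. Then $t\ge\log^an\ge d$ and $t^d=\Theta(n)$. Our uncertain points are indexed by the strings $p\in\{0,\dots,t-1\}^d$. The remaining $n-t^d$ points are placed far to the right. A {\em line} is a set of $t$ strings obtained by fixing all digits but one. There are $dt^{d-1}$ lines, and two lines share at most one string.

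\begin{lemma}\label{lem:lines}
There are histograms with at most nine pieces each such that every line is the output of a threshold query, and also the unique answer of a top-$t$ query.
\end{lemma}
\begin{proof}
View the strings as the leaves of a complete $t$-ary trie, and let $\iota(u)\ge1$ be the postorder number of the node $u$. Put $s_p=1+\sum_{i=1}^dp_it^{i-1}\in[1,n]$. Fixing a suffix of $p$ confines $s_p$ to a range of consecutive integers. So each line consists of the leaves $p$ below some node $u$ with $|s_p-y|\le w$, where $y$ and $w$ are the midpoint and the half-length of such a range. Outside the range we have $|s_p-y|\ge w+1$.

Let $\Gamma=10n^2$ and $x_u=-n^2\Gamma^{-\iota(u)}$. Let $\omega_p$ be the sum of $\Gamma^{\iota(v)}$ over all nodes $v$ whose leftmost leaf is $p$ or precedes $p$. Define a continuous function $\psi_p$ on $[-1,0]$ as follows: it equals $-n^2$ on $[-1,2x_p]$, equals $-\omega_px$ on $[x_p,0]$, and is linear in between.

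Let $p_0$ be the leftmost leaf below $u$, and let $\theta=\psi_{p_0}(x_u)\ge0$. There are three cases for a leaf $p$.
\begin{enumerate}
\item If $p$ is below $u$, then $x_p\le x_u$. Only proper descendants of $u$ contribute to $\omega_p-\omega_{p_0}$, so $0\le\omega_p-\omega_{p_0}\le2\Gamma^{\iota(u)-1}$. Hence $\theta\le\psi_p(x_u)\le\theta+1/5$.
\item If $p$ precedes the leaves of $u$, then $x_p\le x_u$ and $\omega_{p_0}-\omega_p\ge\Gamma^{\iota(u)}$. Hence $\psi_p(x_u)\le\theta-n^2$.
\item If $p$ follows the leaves of $u$, then $x_u<2x_p$. Hence $\psi_p(x_u)=-n^2\le\theta-n^2$.
\end{enumerate}
Since $w<n$, the inequality $\psi_p(x_u)-(y-s_p)^2\ge\theta-w^2$ holds exactly for the strings of the line.

Let $G_p(\xi)=-\psi_p(\xi)$ on $[-1,0]$ and $G_p(\xi)=2s_p\xi-s_p^2$ on $[1,n]$. Set $G_p(-2)=G_p(n+1)=0$ and interpolate linearly on the three remaining intervals. For a sufficiently small $\zeta>0$, common to all $p$, the function
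\[
F_p(\xi)=\frac{\xi+2}{n+3}+\zeta G_p(\xi)
\]
increases from $0$ to $1$ on $[-2,n+1]$. It is therefore the cdf of a histogram with seven bounded and two unbounded pieces. Finally,
\[
\Pr\bigl[p\in[x_u,y]\bigr]=\frac{y-x_u}{n+3}+\zeta y^2+\zeta\bigl(\psi_p(x_u)-(y-s_p)^2\bigr).
\]
The first two terms do not depend on $p$, so a threshold separates the line from all other points.\qed
\end{proof}

Chazelle's result now gives a space bound of $\Omega(dt^d)$.

\begin{theorem}\label{thm:lower}
For any constant $a$, a pointer-machine structure that answers threshold queries in $O(\log^an+m)$ time, or top-$k$ queries in $O(\log^an+k)$ time, needs $\Omega(n\log n/\log\log n)$ space in the worst case. This holds even for histograms with nine pieces.
\end{theorem}

\section{Conclusions}\label{sec:con}

We have shown that range queries on histogram distributions can be answered in optimal expected time with nearly linear space. We have also determined that $\Theta(n\log n/\log\log n)$ is the space needed for polylogarithmic search time on a pointer machine. It remains open whether $O(\log n+k)$ query time is possible within that space. It would also be interesting to make the query algorithm of Theorem~\ref{thm:time} deterministic and to build its structure in nearly linear time.

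\end{document}
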